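# Stretched exponential energy trapping in highly connected loaded string models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note proves that high connectance alone keeps energy on a single oscillator of a quartic network for a stretched exponential time. Neither the coupling nor the energy need be small, and the estimates are uniform in the size of the network. If $d$ is the effective number of neighbors, energy deposited in one oscillator stays there for at least $\exp(\gamma d^{1/7})$ periods at every energy, and for $\exp(\gamma d^{1/4})$ periods at fixed energy and coupling. Stretched exponential trapping also holds, with probability tending to one, when the oscillator receives any fixed fraction of the energy and the rest is distributed at random.

---

Why should an oscillator keep its energy longer when it has more neighbors to give it to? Pogorelov & Kandrup (2003, hereafter PK) observed this numerically in rings of sixteen oscillators, even when the excited oscillator held only 70% of the energy. They asked what happens in larger systems and in two dimensions. Christodoulidi, Bountis & Drossos (2018) later found similar trapping under global coupling. They traced it to a symmetric subsystem with two degrees of freedom, whose stability they examined numerically.

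The rigorous lifetimes known to me for such localized oscillations, or breathers, rest on effectively weak coupling or small amplitude. MacKay & Aubry (1994) constructed breathers at small coupling $\varepsilon$. Bambusi (1996) proved that orbits starting within $O(\varepsilon^{1/2})$ of one remain close for times exponential in $\varepsilon^{-1/6}$. Pelinovsky, Penati & Paleari (2019) obtained exponential times when amplitude and coupling are small together. For a breather in an energetic background there is numerical evidence of very long lifetimes (see, *e.g.,* Iubini *et al.* 2019).

Here the small parameter is the inverse connectance, the energy is arbitrary, and the background may carry more energy than the trap. The basic tools are classical: separable nonlinear modes (Rosenberg 1966; Ovchinnikov & Flach 1999), exponential averaging (Neishtadt 1984; Benettin, Galgani & Giorgilli 1987; Bambusi & Giorgilli 1993), and approximation by periodic motions (Lochak 1992).

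Consider the PK Hamiltonian on an arbitrary network,

$$H=\sum_{j=0}^{N-1}\Big(\tfrac12p_j^2+\tfrac12q_j^2+\tfrac14q_j^4\Big)+\tfrac14\sum_{i<j}c_{ij}(q_i-q_j)^4,\qquad 0\le c_{ij}=c_{ji}\le c .$$

Put $\kappa_j=1+\sum_{i\ne j}c_{ij}$ and $\kappa=\kappa_0$, and assume that $\kappa_j\le2\kappa$ for all $j$. Define the *connectance* as $d=\kappa/c$. Three examples are:

1. a periodic lattice of any dimension, in which each site is coupled with strength $c$ to $n$ others, so that $d=n+1/c$;
2. the maximally connected model of PK, with $d=N-1+1/c$; and
3. their ring with linearly decreasing couplings, with $d=N/2+1/c$.

The trapped energy is that of oscillator $0$ together with its springs,

$$E_0=\tfrac12p_0^2+\tfrac12q_0^2+\tfrac14q_0^4+\tfrac14\sum_jc_{0j}(q_0-q_j)^4 .$$

Given an energy $E>0$, set $s=\kappa E$ and define $\Omega\ge1$ by $\Omega^4-\Omega^2=s$. Up to a bounded factor, $\Omega$ is the frequency of the excited oscillator. For $0<\eta<1$ let

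$$\Lambda=\max\Big\{\frac1s,\ \frac1{\sqrt{s\Omega\eta}},\ \min(\Omega,\eta^{-1/4})\Big\}.\tag{1}$$

Then $\Lambda\ge\eta^{-1/7}$ *at every energy*. The third entry gives this if $\Omega\ge\eta^{-1/7}$. Otherwise $s\Omega\le\Omega^5\le\eta^{-5/7}$, and the second entry gives it.

Suppose first that nearly all the energy starts in one oscillator.

**Theorem 1.** *There are absolute constants $\eta_0,\gamma,C>0$ with the following property. Let $1/d\le\eta\le\eta_0$. Every solution of energy $E$ with $\sum_{j\ne0}(p_j^2+\Omega^2q_j^2)\le\eta E$ at $t=0$ satisfies*

$$|E_0(t)-E|\le C(\eta^{1/2}+\Lambda^{-1})E\qquad\text{for}\quad\Omega|t|\le e^{\gamma\Lambda}.$$

For the single kick used by PK one may take $\eta=1/d$. Then $\Lambda\ge d^{1/7}$ always, $\Lambda\ge d^{1/4}\min\{1,(cE)^{1/4}\}$, and $\Lambda\ge1/(\kappa E)$.

In what follows, $C$ and $\gamma$ are positive constants that may change from line to line, and $a\asymp b$ means $\gamma b\le a\le Cb$. Measure energy in units of $E$, momenta in units of $\sqrt E$, positions in units of $\sqrt E/\Omega$, and time in units of $1/\Omega$.

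Label the quartic springs by $\alpha$. Each site $j$ has a spring with weight $w_\alpha=1/\kappa$ and extension $q_\alpha=q_j$. Each pair $i<j$ has one with $w_\alpha=c_{ij}/\kappa$ and $q_\alpha=q_i-q_j$. With $\|q\|^4=\sum_\alpha w_\alpha|q_\alpha|^4$, the Hamiltonian becomes

$$H=\tfrac12|p|^2+\tfrac12\nu^2|q|^2+\tfrac14\mu\|q\|^4,\qquad \nu=1/\Omega,\quad\mu=1-\nu^2=s\nu^4 .$$

Here $|\cdot|$ is the Euclidean norm, and $|\cdot|_\infty$ will be the maximum norm. At complex points, norms are computed with moduli, while Hamiltonians are continued analytically. Since $\kappa_j\le2\kappa$,

$$\sum_\alpha w_\alpha|\psi_\alpha|^2\le4|\psi|^2,\qquad\|\psi\|^4\le16|\psi|_\infty^2|\psi|^2\le16|\psi|^4.\tag{2}$$

Let $\mathbf e$ be the unit vector at site $0$, and let $S$ be the set of springs attached to that site. Their total weight is $1$.

The first step is to find an exact mode near $\mathbf e$ that acts only weakly on the transverse directions. This is where connectance enters.

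**Lemma 1.** *For large $d$ there is a real unit vector $u$ with $|u-\mathbf e|\le Cd^{-1/2}$ and $\lambda=\|u\|^4\in[1,1+C/d]$, such that*

$$\sum_\alpha w_\alpha u_\alpha^3\psi_\alpha=\lambda\,u\cdot\psi\qquad\text{for all }\psi.\tag{3}$$

*The seminorm $|y|_B=(\sum_\alpha w_\alpha u_\alpha^2|y_\alpha|^2)^{1/2}$ obeys $|y|_B\le4|y|_\infty$, and*

$$|y_0|+|y|_B\le Cd^{-1/2}|y|\qquad\text{for }y\perp u.\tag{4}$$

*Proof.* If $\psi_0=0$, then $\sum_Sw_\alpha|\psi_\alpha|^2\le|\psi|^2/d$. For such real $\psi$ with $|\psi|\le1$, the Cauchy–Schwarz inequality and (2) give

$$\|\mathbf e+\psi\|^4\le1+15d^{-1/2}|\psi|+16|\psi|^4 .$$

The quotient $\|\mathbf e+\psi\|^4/(1+|\psi|^2)^2$ equals $1$ at $\psi=0$. For large $d$ it is less than $1$ on $|\psi|=15d^{-1/2}$, so it has a maximum inside this sphere. Normalizing the corresponding $\mathbf e+\psi$ gives $u$ and the bounds on $\lambda$, and (3) is the Lagrange condition.

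If $y\perp u$, then $|y_0|=|y\cdot(\mathbf e-u)|\le Cd^{-1/2}|y|$. On $S$ we have $u_\alpha=1+O(d^{-1/2})$ and $\sum_Sw_\alpha|y_\alpha|^2\le2|y_0|^2+2|y|^2/d$. Off $S$ we have $u_\alpha=O(d^{-1/2})$, and (2) applies. This proves (4). The bound by $|y|_\infty$ follows from $\sum w_\alpha u_\alpha^2\le4$. ∎

Let $P$ be the orthogonal projection onto $u^\perp$. Write $q=xu+y$ and $p=\xi u+v$ with $y,v\perp u$, and put $z=(y,v)$. This change of variables is canonical. By (3), no term linear in $y$ appears in the Hamiltonian:

$$H=h+H_\perp+\mu W,$$

$$h=\tfrac12\xi^2+\tfrac12\nu^2x^2+\tfrac14\mu\lambda x^4,\qquad H_\perp=\tfrac12|v|^2+\tfrac12\nu^2|y|^2+\tfrac14\mu\|y\|^4,$$

$$W=\tfrac32x^2\sum_\alpha w_\alpha u_\alpha^2y_\alpha^2+x\sum_\alpha w_\alpha u_\alpha y_\alpha^3 .$$

Put $Q=W+\frac14\|y\|^4$. Since $\frac32a^2+ab+\frac14b^2\ge\frac1{14}(a^2+b^2)$, at real points

$$Q\ge\tfrac1{14}\big(x^2|y|_B^2+\|y\|^4\big).\tag{5}$$

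In particular $x$, $\xi$, $|v|$ and $\nu|y|$ are bounded on $\{H\le1\}$. For bounded complex $x$, Hölder's inequality, (2) and (4) give

$$|Q|+|\partial_xQ|\le C\big(|y|_B^2+\|y\|^4\big),\qquad|\nabla_yQ|\le C\big(d^{-1/2}|y|_B+|y|_B\|y\|+\|y\|^3\big).\tag{6}$$

Expanding $E_0$ in the new variables and using Lemma 1 shows that, on $\{H\le1\}$,

$$|E_0-h|\le C\Big(d^{-1/2}+|y|_B+\sum_Sw_\alpha y_\alpha^4\Big).\tag{7}$$

The last sum is at most $\min\{\|y\|^4,\,16|y|_\infty^2|y|_B^2\}$.

Fix $f\in(0,1]$, with $f=1$ for Theorem 1; constants may depend on $f$. On $f/2\le h\le2$ introduce action-angle variables $(I,\phi)$ for $h$. They are jointly analytic in the parameters $(\mu,\lambda)$, which range over a compact set. Hence $x(I,\phi)$ and $h(I)$ extend, with uniform bounds, to a complex neighborhood of fixed width $2\delta_0$. At amplitude $a\asymp1$, the frequency $\omega=h'(I)$ is given by

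$$\frac{2\pi}{\omega}=4\int_0^{\pi/2}\Big[\nu^2+\tfrac12\mu\lambda a^2(1+\sin^2\beta)\Big]^{-1/2}d\beta .$$

It follows that

$$\omega\asymp1,\qquad\omega-\nu\asymp\mu,\qquad h''\asymp\mu,\tag{8}$$

and that all periods exceed $1$. Because $h''$ vanishes at $\mu=0$, the bound $|h''|\le C\mu$ also holds at complex $I$.

The second step is averaging over a periodic flow. The method is standard. The proof is included because we need constants that are independent of the dimension and of the size of the function $g$ below. Write $X_F$ for the Hamiltonian vector field of $F$.

**Lemma 2.** *Let $H=h_*+g+k$ be a real Hamiltonian on a vector space or cylinder. Suppose that the flow $\Phi^t$ of $h_*$ is affine, is $\tau$-periodic, and is isometric for a norm $\|\cdot\|_*$ on complex tangent vectors. Suppose also that it preserves $g$ and a compact real set $\mathcal D$. Let $\mathcal D_r$ be the complex $r$-neighborhood of $\mathcal D$. Assume that $g$ and $k$ are holomorphic on $\mathcal D_1$, and that there*

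$$|k|\le M,\qquad\tau\|X_g\|_*\le\epsilon,\qquad\tau\|X_k\|_*\le\epsilon,\qquad\epsilon\le10^{-3}.$$

*Let $\langle k\rangle$ be the average of $k$ along $\Phi^t$. As long as a solution stays in $\mathcal D$ and $|t|\le\tau e^{\gamma/\epsilon}$, the quantity $g+\langle k\rangle$ changes by at most $C\epsilon M$. The constants are absolute.*

*Proof.* Rescale so that $\tau=1$. Let $\{F,G\}$ denote the derivative of $F$ along the flow of $G$.

Consider one step on $\mathcal D_r$, assuming $|k|\le m$, $\|X_k\|_*\le b$ and $\|X_g\|_*+b\le3\epsilon$. The function

$$\chi=\int_0^1t\,(k-\langle k\rangle)\circ\Phi^t\,dt$$

satisfies $\{\chi,h_*\}=k-\langle k\rangle$, $|\chi|\le m$ and $\|X_\chi\|_*\le b$. If $b\le\delta$, its flow $\Theta^\ell$ maps $\mathcal D_{r-2\delta}$ into $\mathcal D_{r-\delta}$ for $|\ell|\le1$. By Cauchy's estimate, $\|(D\Theta^\ell)^{-1}\|_*\le e^{b/\delta}\le3$. Put $k_\ell=(1-\ell)\langle k\rangle+\ell k$ and differentiate $(h_*+g+k_\ell)\circ\Theta^\ell$ in $\ell$. This gives

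$$(h_*+g+k)\circ\Theta^1=h_*+(g+\langle k\rangle)+k^+,\qquad k^+=\int_0^1\{g+k_\ell,\chi\}\circ\Theta^\ell\,d\ell .$$

Cauchy's estimate yields $|k^+|\le3\epsilon m/\delta$ and $\|X_{k^+}\|_*\le18\epsilon b/\delta$ on $\mathcal D_{r-2\delta}$.

Take one step with $\delta=1/8$, after which $m\le24\epsilon M$. Then take $J=\lfloor1/(288\epsilon)\rfloor$ steps with $\delta=36\epsilon$. Each step at least halves $m$ and $b$, so the assumptions persist. The composite map $\Psi$ gives $H\circ\Psi=h_*+g'+k'$ on $\mathcal D_{1/2}$, where $g'$ is invariant under $\Phi^t$ and

$$|g'-g-\langle k\rangle|\le C\epsilon M,\qquad\|X_{g'}\|_*\le3\epsilon,\qquad|k'|\le2^{-J}M .$$

The inverse $\Psi^{-1}$ moves points of $\mathcal D$ by at most $2\epsilon$, so it changes $\langle k\rangle$ by $O(\epsilon M)$. It also changes $g$ by $O(\epsilon M)$, since $|\{g,\chi\}|\le4\epsilon m$ on $\mathcal D_{1/4}$ at each step and the successive bounds $m$ sum to at most $2M$. Thus $F=g'\circ\Psi^{-1}$ is within $C\epsilon M$ of $g+\langle k\rangle$ on $\mathcal D$. Finally, $|\dot F|=|\{g',k'\}\circ\Psi^{-1}|\le12\epsilon2^{-J}M$. ∎

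Except at the lowest energies, Lemma 2 will be applied in the following form. Choose an action $I_*$, a small $\theta$, and a norm $[z]$, and set

$$\mathcal D=\{|I-I_*|\le\sqrt\theta,\ [z]\le1\},\qquad\|(\delta I,\delta\phi,\delta z)\|_*=\max\Big\{\frac{|\delta I|}{\sqrt\theta},\frac{|\delta\phi|}{\delta_0},[\delta z]\Big\}.$$

Put $\omega_*=\omega(I_*)$ and $G=h(I)-h(I_*)-\omega_*(I-I_*)$, so that $G\asymp\mu(I-I_*)^2$ at real points. Suppose that $|k|+|\partial_xk|\le C\mu\theta$ on $\mathcal D_1$. Then we may take $M=C\mu\theta$, and the $(I,\phi)$ components of $X_G$ and $X_k$ have norm at most $C\mu\sqrt\theta$. Only the $z$ components remain to be checked in each case. A large constant $K$ will be fixed first, and $\eta_0$ is then taken small.

When the trap is not much faster than the background, the two frequencies must be treated together. Define

$$\mathcal N=|y|_B^2+|v/\nu|_B^2+\|y\|^4+\|v/\nu\|^4,\qquad\sigma=\sqrt{s\Omega\eta}=\sqrt{\mu\eta/\nu^5}.$$

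**Lemma 3.** *Let $\eta\ge1/d$. Suppose that $H\le1$, $|h-f|\le C_0\eta$ and $\mathcal N\le C_0\eta^2/\nu^4$ at $t=0$. If $\eta+\sigma$ is small enough, then $|E_0-f|\le C(\eta^{1/2}+\sigma)$ for $|t|\le e^{\gamma/(\eta+\sigma)}$. The constants depend only on $f$ and $C_0$.*

*Proof.* Let $L=\max\{K_1/\mu,\,1/(\nu\sigma)\}$, where $K_1$ is a large constant. Dirichlet's theorem gives integers $m$ and $1\le n\le L$ such that $\omega_*=\nu m/n$ satisfies

$$|\omega(I(0))-\omega_*|\le\frac{\nu}{nL}\le\frac{\mu}{K_1}.$$

By (8), $0<\omega_*-\nu\le C\mu$, and therefore $\nu/n\le C\mu$. Hence $\Delta=\nu/(\mu nL)\le C/L\le C\sigma$. By (8) again, there is an $I_*$ with $\omega(I_*)=\omega_*$ and $|I(0)-I_*|\le C\Delta$. Choose

$$\sqrt\theta=K(\eta/\nu^2+\Delta).$$

Since $\nu^{-4}\le1+2s$, we have $\eta/\nu^2\le\eta/\nu^4\le\eta+2\sigma^2$. Thus $1/d\le\sqrt\theta\le CK(\eta+\sigma)$.

Take

$$h_*=\omega_*I+\tfrac12|v|^2+\tfrac12\nu^2|y|^2,\qquad g=G,\qquad k=\mu Q,\qquad\tau=2\pi n/\nu .$$

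With $y(\beta)=y\cos\beta+(v/\nu)\sin\beta$, use the invariant norm

$$[z]=\sup_{\beta\in\mathbb R}\max\{\theta^{-1/2}|y(\beta)|_B,\ \theta^{-1/4}\|y(\beta)\|\}.$$

On $\mathcal D_1$, the estimates (6) and $d^{-1/2}\le\theta^{1/4}$ give $|Q|+|\partial_xQ|\le C\theta$ and $|\nabla_yQ|\le C\theta^{3/4}$. By (2) and (4), the $z$ component of $X_k$ then has norm at most $C\mu\sqrt\theta/\nu$. Consequently

$$\tau(\|X_g\|_*+\|X_k\|_*)\le\frac{Cn\mu\sqrt\theta}{\nu^2}\le CK\Big(\frac{L\mu\eta}{\nu^4}+\frac1{\nu L}\Big)\le CK(\eta+\sigma).$$

Along the flow of $h_*$, we have $|x|\ge\gamma$ for three quarters of the time. Each $y_\alpha^2$ is at least half its maximum for half of the time. So both hold for at least a quarter of the time, and (5) and (6) give

$$g+\langle k\rangle\asymp\mu\big((I-I_*)^2+\mathcal N\big).$$

This quantity is at most $C\mu\theta/K^2$ initially and at least $\gamma\mu\theta$ on the boundary of $\mathcal D$. By Lemma 2 it changes by at most $CK(\eta+\sigma)\mu\theta$. For large $K$ and small $\eta+\sigma$, the solution therefore cannot leave $\mathcal D$ in the stated time. Now apply (7). ∎

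*Proof of Theorem 1.* Initially $\sum_{j\ne0}(p_j^2+q_j^2)\le\eta$. Both $p_0$ and $q_0$ are bounded, because $\xi$ and $x$ are. Since $|P\mathbf e|\le Cd^{-1/2}$, it follows that

$$|y|^2+|v|^2\le C\eta,\qquad h=1+O(\eta)\qquad\text{at }t=0.\tag{9}$$

There are three cases, according to which entry of (1) is largest.

*High energies: $\Lambda=\min(\Omega,\eta^{-1/4})$.* Here $\nu$ is small, so $\mu\ge1/2$. Take $\theta=K\eta$, $I_*=I(0)$, and

$$h_*=\omega_*I,\qquad g=G+\tfrac12|v|^2+\tfrac12\nu^2|y|^2,\qquad k=\mu Q,$$

$$[z]=\max\{\theta^{-1/2}|v|,\ \theta^{-1/2}\nu|y|,\ \theta^{-1/2}|y|_B,\ \theta^{-1/4}\|y\|\}.$$

By (2), (4) and (6), both $\dot y=v$ and $\dot v=-\nu^2y-\mu\nabla_yQ$ have norm at most $C(\nu+d^{-1/2}+\theta^{1/4})$ on $\mathcal D_1$, term by term. Lemma 2 thus applies with $M=C\theta$ and $\epsilon=C(\nu+\theta^{1/4})=O(1/\Lambda)$. The quantity $g+\langle k\rangle$ is at most $C\eta$ initially, by (9). It is at least $\gamma\theta$ on the boundary of $\mathcal D$, by (5). For large $K$ the solution stays in $\mathcal D$, and (7) gives the result.

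*Intermediate energies: $\Lambda=1/\sigma$.* Here $1/\sigma\ge1/s$, so $s\ge\eta$ and $\eta\le\sigma$. By (2), (4) and (9), $\mathcal N\le C\eta^2/\nu^4$ initially. Lemma 3 gives the result.

*Low energies: $\Lambda=1/s$.* Here $\Omega\le2$ and $\mu\le s\le2\eta$. The argument is of the type used by Bambusi & Nekhoroshev (1998). Take $h_*=\frac12|p|^2+\frac12\nu^2|q|^2$, $g=0$, $k=\frac14\mu\|q\|^4$ and $\mathcal D=\{h_*\le1\}$, with the Hermitian norm defined by $h_*$. The solution never leaves $\mathcal D$, and Lemma 2 applies with $\epsilon=Cs$ and $M=C\mu$.

With $\zeta=q+ip/\nu$, one has $\langle k\rangle=\frac3{32}\mu\|\zeta\|^4$ and $\frac12\nu^2|\zeta|^2=1+O(s)$. So $\lambda|\zeta|^4-\|\zeta\|^4$ changes by $O(s)$ for $|t|\le e^{\gamma/s}$. Expanding about the direction $u$ with (3) and (4) gives

$$\lambda|\zeta|^4-\|\zeta\|^4=2\lambda|\zeta|^2|P\zeta|^2+O\big(|P\zeta|^2/d+|P\zeta|^4\big).$$

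The right side is comparable to $|P\zeta|^2$ while $|P\zeta|$ stays below a small constant. By continuity, (9) therefore persists with a larger constant, and (7) finishes the proof. ∎

The initial conditions of Theorem 1 are special. In the less singular experiments of PK, 30% of the energy is spread over the other oscillators. That energy might later collect on one of them and resonate with the trap, and the preceding argument does not exclude this at high energy. The next theorem shows that it is very unlikely.

Assume from now on that all couplings are at most $1$ and that $\kappa/2\le\kappa_j\le2\kappa$. Take $c=1$ as the bound on the couplings, so that $d=\kappa\le N$. This covers both long-range models of PK, with $d$ proportional to $N$.

**Theorem 2.** *Fix $f\in(0,1)$. There are constants $\eta_0,\gamma,C>0$, depending only on $f$, with the following property. For any $E>0$, draw the initial condition, in the original units, uniformly from*

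$$\mathcal E=\{H\le E,\ \tfrac12p_0^2\ge fE\}.$$

*Let $d^{-1/2}\le\eta\le\eta_0$ and $\Lambda_*=\min(\Lambda,1/\eta)$. With probability at least $1-CN^3e^{-\gamma N\eta^2}$,*

$$|E_0(t)-fE|\le C(\eta^{1/2}+\Lambda_*^{-1})E\qquad\text{for all}\quad\Omega|t|\le e^{\gamma\Lambda_*}.$$

With $\eta=d^{-1/2}\log d$, the probability tends to one as $d\to\infty$, uniformly in $N$ and $E$. Then $\Lambda_*\ge d^{1/14}(\log d)^{-1/7}$ at every energy, and $\Lambda_*\ge d^{1/8}(\log d)^{-1/4}$ for $E\ge d^{-1/2}$.

The proof propagates a volume estimate in time by Liouville's theorem (*cf.* Bourgain 1994; Carati & Maiocchi 2012). The estimate itself adapts the concentration argument for uniformly convex bodies (Gromov & Milman 1987; Arias-de-Reyna, Ball & Villa 1998). Return to the scaled variables, and put

$$\mathcal H_j=\tfrac12p_j^2+\tfrac12\nu^2q_j^2+\tfrac1{64}\mu q_j^4 .$$

**Lemma 4.** *On a linear subspace of phase space of dimension $n\ge N$, let $\mathcal V(r)$ be the volume of $\{H\le r\}$, with $\mathcal V(r)=0$ for $r\le0$. For $a>0$,*

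$$\mathcal V(r-a)\le e^{-Na/4}\,\mathcal V(r)\quad(r\le1),\qquad\operatorname{Vol}\{H\le r,\ \mathcal H_j\ge2a\}\le4\,\mathcal V(r-a).$$

*Proof.* Dilation by a factor $t\ge1$ multiplies $H$ by at most $t^4$. Hence $\mathcal V(r-a)\le(1-a/r)^{n/4}\mathcal V(r)$ for $a<r$, which gives the first bound.

For the second, the inequalities $q_j^4\le8(q_j-q_i)^4+8q_i^4$ and $c_{ij}\le1$ give $\kappa_jq_j^4\le8\kappa\|q\|^4$. Thus $H\ge\mathcal H_j$. Expanding the powers also gives, for any two phase points,

$$H\big(\tfrac12(Z+Z')\big)+H\big(\tfrac12(Z-Z')\big)\le\tfrac12\big(H(Z)+H(Z')\big).$$

If $\mathcal H_j\ge2a$, then its kinetic or its potential part is at least $a$. Splitting by the sign of $p_j$ or $q_j$ covers the set in question by four convex sets $A$, on each of which $a\le H\le r$. The displayed inequality shows that $\frac12(A-A)\subset\{H\le r-a\}$. The Brunn–Minkowski inequality gives $\operatorname{Vol}A\le\operatorname{Vol}\frac12(A-A)\le\mathcal V(r-a)$. ∎

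*Proof of Theorem 2.* By symmetry, restrict $\mathcal E$ to $p_0>0$.

*Typical initial conditions.* Given $p_0$, the other variables are uniform on a sublevel set of $H$ in the subspace $\{p_0=0\}$. Apply Lemma 4 there with $a=\eta^2$. Its first bound also shows that the density of $p_0^2/2$ falls by at least the factor $e^{-Na/4}$ under a shift by $a$. Outside an event of probability $(4N+1)e^{-N\eta^2/4}$, therefore,

$$f\le\tfrac12p_0^2\le f+\eta^2,\qquad\max_{j\ne0}|p_j|\le2\eta,\qquad\nu|q|_\infty\le2\eta,\qquad\mu|q|_\infty^4\le128\eta^2 .$$

Equation (3) and $\sum w_\alpha|u_\alpha|^3\le8$ give $|u\cdot\psi|\le16|\psi|_\infty$. So $P$ is bounded in the maximum norm. Since also $|u-\mathbf e|\le C\eta$, at $t=0$ we have

$$h=f+O(\eta),\qquad|v|_\infty+\nu|y|_\infty\le C\eta,\qquad\mu\big(x^4+|y|_\infty^4\big)\le C\eta^2.\tag{10}$$

By (2) and $|\cdot|_B\le4|\cdot|_\infty$, this implies $\mathcal N\le C\eta^2/\nu^4$.

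If the first or second entry of (1) is largest, then $\eta+\sigma\le3/\Lambda_*$, and Lemma 3 completes the proof. It remains to treat $\Lambda=\min(\Omega,\eta^{-1/4})$, where $\mu\ge1/2$.

*An almost conserved background energy.* Put $\theta=K\eta$, $\epsilon_1=\nu+\theta^{1/4}$ and $\rho=\theta^{1/2}/\epsilon_1\le\theta^{1/4}$. Take $I_*=I(0)$, $h_*=\omega_*I$, $g=G+H_\perp$ and $k=\mu W$, with the norm

$$[z]=\max\Big\{\frac{|v|}6,\ \frac{\nu|y|}6,\ \frac{\|y\|}6,\ \frac{|v|_\infty}{\theta^{1/2}},\ \frac{|y|_\infty}{\rho},\ \frac{|y|_B}{\theta^{1/2}}\Big\}.$$

Energy conservation and (5) keep the first three entries below $1/2$ forever. For large $K$, (10) puts the last three below $1/2$ initially.

On $\mathcal D_1$, treat the springs in $S$ and those outside $S$ separately:

$$\Big|\sum_\alpha w_\alpha u_\alpha y_\alpha^3\Big|\le C\rho|y|_B^2+\|u-\mathbf e\|\,\|y\|^3\le C\theta .$$

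Hence $|k|+|\partial_xk|\le C\theta$. For $\dot y=v$, the estimates (2) and (4), together with $d^{-1/2}\le\theta$, give

$$\nu|v|\le C\nu,\qquad\|v\|\le C\theta^{1/4},\qquad|v|_\infty\le C\epsilon_1\rho,\qquad|v|_B\le C\theta .$$

For $\dot v$, let $R=\nabla_y\frac14\|y\|^4$. The three forces satisfy

$$\nu^2|y|\le C\nu,\qquad\nu^2|y|_\infty\le C\nu\theta^{1/2},\qquad|R|\le C|y|_\infty\|y\|^2\le C\rho,\qquad|R|_\infty\le C\rho^3,$$

$$|\nabla_yW|\le C(d^{-1/2}+|y|_\infty)|y|_B\le C\epsilon_1\theta^{1/2}.$$

The bound on $|R|_\infty$ uses $\kappa_j\le2\kappa$ and the boundedness of $P$. Lemma 2 therefore applies with $M=C\theta$ and $\epsilon=C\epsilon_1=O(1/\Lambda)$.

Since $\langle x\rangle=0$, we have $\langle k\rangle=\frac32\mu\langle x^2\rangle|y|_B^2$. By (10), $g+\langle k\rangle\le1-f+C\eta$ initially. As long as the solution stays in $\mathcal D$ and $|t|\le e^{\gamma/\epsilon}$, it follows that

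$$H_\perp+\gamma|y|_B^2\le r_1:=1-f+C\eta+C\epsilon\theta,\qquad|I-I_*|\le C\theta.\tag{11}$$

The second bound comes from conservation of $\omega_*I+g+k$. The constants in (11) do not depend on $K$.

*Escape is improbable.* By (11), the solution can leave $\mathcal D$ only through one of the last three entries of $[z]$. We have $[\dot z]\le C\epsilon\le1/2$ in $\mathcal D$. So at the last integer time before it leaves, that entry is already at least $1/2$. At that time the solution lies in the fixed set $\mathcal B$ defined by three conditions:

- $h\le1$;
- the first inequality in (11) holds;
- $|y|_B^2\ge\theta/4$, or $|v|_\infty\ge\theta^{1/2}/2$, or $|y|_\infty\ge\rho/2$.

Let $\mathcal V$ now refer to the subspace $x=\xi=0$, on which $H=H_\perp$. The first alternative in the last condition forces $H_\perp\le r_1-\gamma\theta$. Each of the other two forces $\mathcal H_j(z)\ge\gamma\theta$ for some $j$, because $\rho\ge\frac12\min(\theta^{1/2}/\nu,\theta^{1/4})$. Lemma 4 thus gives $\operatorname{Vol}\mathcal B\le CN\,\mathcal V(r_1-\gamma\theta)$. For large $K$ and small $\epsilon$, this becomes

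$$\operatorname{Vol}\mathcal B\le CN\,\mathcal V(1-f-\gamma\theta).$$

For comparison, let $p'=p-p_0\mathbf e$. The set $\mathcal E$ contains every point with

$$0\le p_0-\sqrt{2f}\le\frac1N,\qquad|x|\le\frac1N,\qquad\tfrac12|p'|^2+\tfrac12\nu^2|y|^2+\tfrac14\mu\|y\|^4\le1-f-\frac CN .$$

As $\mathbf e^\perp$ and $u^\perp$ are isometric, $\operatorname{Vol}\mathcal E\ge N^{-2}\mathcal V(1-f-C/N)$. Since $1/N\le\theta^2$, Lemma 4 gives

$$\operatorname{Vol}\mathcal B/\operatorname{Vol}\mathcal E\le CN^3e^{-\gamma N\theta}.$$

By Liouville's theorem, this ratio bounds the probability of being in $\mathcal B$ at any one time. There are at most $3e^{\gamma/\epsilon}$ integer times to consider. Because $1/\epsilon\le\theta^{-1/4}$ while $N\theta\ge\theta^{-1}$, the sum over these times is still at most $CN^3e^{-\gamma N\theta}$, with a smaller $\gamma$. Outside this event the solution stays in $\mathcal D$, and (7), (10) and (11) give the result. ∎

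Theorem 2 also bounds the time needed to reach equipartition. By Lemma 4, each $\mathcal H_j$ has mean $O(1/N)$ over the whole region $\{H\le1\}$. In the original units, the equilibrium value of $E_0$ is therefore $O(E/N)$. For the two long-range models of PK at fixed energy and coupling, a typical orbit from $\mathcal E$ instead keeps $E_0$ close to $fE$ for at least $\exp(\gamma N^{1/8}/\log^{1/4}N)$ periods.

Several questions remain open. The results are lower bounds, so they do not show that the true lifetime increases monotonically with connectance or coupling strength. I do not know whether the exponents are optimal, or whether the minimum of $\Lambda$ near $s=\eta^{-4/7}$ reflects the dynamics. The threshold on $d$ has not been computed, so the particular runs of PK with $N=16$ are not certified. It would also be interesting to treat a trap whose energy stays fixed as $N\to\infty$ at fixed background temperature.

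Three conclusions have been established. (1) High connectance traps energy for a stretched exponential time at every energy and coupling strength, uniformly in $N$ and in any lattice dimension. (2) For typical initial conditions on networks with bounded couplings and comparable degrees, the trap need hold only a fixed fraction of the energy, however small. (3) At low energy, the lifetime of a concentrated excitation is at least exponential in $1/(\kappa E)$.
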